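\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\textbf{Liouville and symmetry theorems for higher order fractional Laplace equations with non-monotone non-linearity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify the positive solutions of
\[
(-\Delta)^{\alpha/2}u=f(u)\qquad\text{in }\R^n
\]
for every real order $2<\alpha<n$, with no monotonicity or continuity assumption on $f\ge0$. If $f(t)t^{-\frac{n+\alpha}{n-\alpha}}$ is nonincreasing, then every solution satisfying a mild growth restriction is a constant or a standard bubble. For solutions with infimum zero, the Pohozaev condition $tf(t)\le\frac{2n}{n-\alpha}\int_0^tf$ is enough. At these orders moving planes and moving spheres need $f$ to be nondecreasing. We replace them by a localized Pohozaev inequality, obtained by splitting a potential into capacitary layers and expanding each layer. The same construction shows that decaying solutions of finite energy are radially symmetric for every locally bounded $f\ge0$.
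\end{abstract}

\section{Introduction}

Powers of the Laplacian of order $\alpha>2$ appear in plate theory, in the prescription of $Q$-curvature, and in sharp Sobolev inequalities. Liouville theorems for
\begin{equation}\label{pde}
(-\Delta)^{\alpha/2}u=f(u)\qquad\text{in }\R^n
\end{equation}
are the starting point of blow up analysis for such problems. For $\beta>0$ let
\[
\mathcal L_\beta=\Big\{u:\ \int_{\R^n}\frac{|u(x)|}{1+|x|^{n+\beta}}\,dx<\infty\Big\}.
\]
For continuous $u\in\mathcal L_\alpha$, equation \eqref{pde} is understood in the sense of distributions. We write
\[
\gamma=n-\alpha,\qquad \tau=\frac{n+\alpha}{n-\alpha},\qquad q=\tau+1=\frac{2n}{\gamma}.
\]

The standard tools for \eqref{pde} are the methods of moving planes and moving spheres \cite{GNN,CGS}. Their natural hypothesis is that
\begin{equation}\label{mono}
f(t)\,t^{-\tau}\ \text{ is nonincreasing on }(0,\infty).
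\end{equation}
For $\alpha=2$, positive solutions were classified under \eqref{mono} by Bianchi \cite{Bi} and Li--Zhang \cite{LZ}. For $0<\alpha<2$, Chen--Li--Zhang \cite{CLZ} introduced a direct method of moving spheres. Li--Xu--Yang--Zhuo \cite{LXYZ} then showed that \eqref{mono} suffices for locally bounded $f\geq0$, so that $f$ need be neither Lipschitz nor nondecreasing. These proofs rest on the maximum principle.

For $\alpha>2$ there is no such principle. Lin \cite{Lin} and Wei--Xu \cite{WX} rewrite \eqref{pde} as a second order system. Chen--Li--Ou \cite{CLO} and Li \cite{Li} work with the integral equation
\begin{equation}\label{ie}
u=I_\alpha\big(f(u)\big).
\end{equation}
Here $I_\beta g=K_\beta*g$, with $K_\beta(x)=c_\beta|x|^{\beta-n}$, is the Riesz potential $(-\Delta)^{-\beta/2}g$. In both settings the comparison of $u$ with its reflection uses that $f$ is nondecreasing, since otherwise the system is not cooperative and the right side of \eqref{ie} does not preserve order. This leaves out non-linearities as simple as $t^pe^{-t}$ and $t^p(1-t)_+$, already for $\Delta^2$.

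In this paper we remove the monotonicity of $f$ for all $2<\alpha<n$. The idea is to construct a deformation of $u$ that changes the energy as a dilation does, and that enlarges \emph{every} superlevel set at least as fast as a dilation does. Because this holds level by level, it can be integrated against any $f\ge0$.

Throughout, $2<\alpha<n$, and $f:(0,\infty)\to[0,\infty)$ is Borel and bounded on compact sets. Solutions are positive and continuous. We put $G=K_\alpha$ and $\mu=f(u)$, and we also regard $\mu$ as the measure $f(u)\,dx$. Let
\[
F(t)=\int_0^tf,\qquad P(t)=nF(t)-\frac\gamma2\,tf(t),\qquad m(x,r)=c_\alpha\int_{\R^n}\frac{d\mu(y)}{\max\{r,|x-y|\}^{\gamma}}.
\]
If $u$ solves \eqref{ie}, then $m(x,r)$ is comparable to $\inf_{B_r(x)}u$, and $F$ is finite by Lemma \ref{basic}. The deformation gives the following inequality, which needs no structural condition on $f$.

\begin{theorem}[Localized Pohozaev inequality]\label{T1}
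Let $u$ solve \eqref{ie} and let $0\le\eta\in C_c^2(\R^n)$. Then, with $C=C(n,\alpha)$,
\begin{align*}
\int\eta\,P(u)\,dx\le{}&\frac\gamma4\iint G(x-y)\,|\eta(x)-\eta(y)|\,d\mu(x)\,d\mu(y)\\
&+C\int|\Delta\eta(x)|\int_0^\infty rF\big(Cm(x,r)\big)\,dr\,dx.
\end{align*}
\end{theorem}

In the usual Pohozaev identity, the cutoff error is as large as the energy on the support of $\nabla\eta$. In Theorem \ref{T1}, energy concentrated at a small scale $r$ enters the error with a factor $r$.

The left side is nonnegative under the Pohozaev condition
\begin{equation}\label{P}
tf(t)\le qF(t)\qquad\text{for all }t>0,
\end{equation}
which is weaker than \eqref{mono}. Since \eqref{P} allows equality, we also need to control $u$ where $P(u)$ is small. Let
\[
\Pi(A)=\int_AP(u)\,dx,\qquad \Lambda(t)=\big(t^q/F(t)\big)^{\gamma/\alpha}.
\]

\begin{theorem}[Harnack inequality]\label{T2}
There are $\ve_0,C>0$, depending only on $n$ and $\alpha$, with the following property. Assume \eqref{P}, let $u$ solve \eqref{ie}, and let $m=m(x,r)$. If $\Pi(B_r(x))\le\ve_0\Lambda(m)$, then
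\[
r^\gamma m\sup_{B_{r/2}(x)}u+\int_{B_{r/4}(x)}F(u)\le C\Lambda(m).
\]
\end{theorem}

For $f(t)=t^\tau$ the supremum bound has the form of Schoen's $\sup\times\inf$ inequality; see Jin--Xiong \cite{JX}. Theorems \ref{T1} and \ref{T2} lead to the main result.

\begin{theorem}\label{T3}
Let $2<\alpha<n$, assume \eqref{P}, and let $u\in\mathcal L_2\cap C(\R^n)$ be a positive solution of \eqref{pde}.
\begin{itemize}
\item[(1)] If $\inf u=0$, then there are $C,\beta_1,\beta_2>0$ and $x_0\in\R^n$ such that $f(t)=Ct^\tau$ for a.e.\ $t\in(0,\max u)$ and
\begin{equation}\label{bubble}
u(x)=\beta_1\big(|x-x_0|^2+\beta_2^2\big)^{-\frac{n-\alpha}2}.
\end{equation}
The same holds for every solution of \eqref{ie}.
\item[(2)] If $\inf u>0$, and $f$ either satisfies \eqref{mono} or is continuous and positive, then $u\equiv C_0$ with $f(C_0)=0$.
\end{itemize}
In particular, under \eqref{mono} alone, $u$ is a constant or has the form \eqref{bubble}.
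\end{theorem}

Thus the classification in \cite[Theorem 1.3]{LXYZ} persists at all higher orders. Neither boundedness nor finite energy is assumed. Some growth restriction is necessary, since $e^{x_1}$ solves $\Delta^2u=u$. The constant in \eqref{P} cannot in general be raised, since $\Delta^2u=u^p$ has positive decaying solutions for all $p>\tau$ \cite{GG}.

Integral conditions on $f$ have been studied for $\alpha=2$. Quittner--Souplet \cite{QS} treat a strict form of \eqref{P} under further restrictions on the growth of $f$, and \cite{SLD} weakens \eqref{mono} to an integral condition. For $\alpha=4$, Ma--Wu--Wu \cite{MWW} treat subcritical pure powers without moving planes.

Our scheme of localizing a Pohozaev identity for a Riesz potential and absorbing the errors follows the recent proof of the Lane--Emden conjecture \cite{OAI} and its fractional version \cite{MW}. Those works concern increasing non-linearities. The deformation that allows a non-monotone $f$ is the new ingredient here.

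The equality case of our construction gives a symmetry theorem for arbitrary $f$.

\begin{theorem}\label{T4}
Let $2<\alpha<n$, and let $f\ge0$ be any locally bounded Borel function on $(0,\infty)$. Let $u$ be a positive continuous solution of \eqref{pde} with $u(x)\to0$ as $|x|\to\infty$ and $\int uf(u)<\infty$. Then $u$ is radially symmetric and strictly decreasing about some point.
\end{theorem}

For second order equations, symmetry without moving planes goes back to Lions \cite{Lions}; see also Brock \cite{Br} and Serra \cite{Se}. For $\alpha>2$ we know of no earlier result that covers all non-monotone $f\ge0$.

Besides classical potential theory, we use two known facts about the equation $v=I_\alpha(Cv^\tau)$ with $C>0$.
\begin{itemize}
\item[(A)] Every positive continuous solution in $\R^n$ has the form \eqref{bubble} \cite{CLO,Li}.
\item[(B)] A positive solution whose only singularity is at the origin is radially symmetric about the origin \cite[Theorem 2]{CLO2}.
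\end{itemize}

Section \ref{S2} contains the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S3}, and Theorem \ref{T4} in Section \ref{S4}.

\section{Pohozaev inequality and essential estimates}\label{S2}

In this section $u$ solves \eqref{ie}. Then $u\in C^2$ and $-\Delta u=I_{\alpha-2}\mu>0$. We have
\[
m(x,r)=c_\alpha r^{-\gamma}\mu(B_r(x))+b(x,r),\qquad b(x,r):=\int_{|y-x|\ge r}G(x-y)\,d\mu(y).
\]
The function $m$ is continuous and nonincreasing in $r$, with $m(x,0)=u(x)$ and $m(x,\infty)=0$. The function $r^\gamma m(x,r)$ is nondecreasing in $r$. Comparing kernels gives
\begin{equation}\label{m}
2^{-\gamma}m(x,r)\le m(y,r)\le u(y)\quad\text{if }|x-y|\le r,\qquad r^{-n}\int_{B_r(x)}u\le Cm(x,r).
\end{equation}
These facts will be used without comment.

For a smooth bounded open set $E$, let $T_E$ solve $\Delta T_E=-2n$ in $E$ with $T_E=0$ outside $E$. We begin with a two-point inequality. Its boundary form is akin to the product bound of Alt--Caffarelli--Friedman \cite{ACF}.

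\begin{lemma}[Two-point inequality]\label{two}
Let $v>0$ be smooth on $\R^n\setminus E$ and superharmonic, with $v=1$ on $\partial E$ and $v<1$ outside $\overline E$. Put $w=v^{-2/(n-2)}$. Then
\[
T_E(x)\,\big(w(y)-1\big)\le|x-y|^2\qquad\text{for }x\in E,\ y\notin E.
\]
Consequently $|\nabla T_E|\,|\nabla v|\le2(n-2)$ on $\partial E$.
\end{lemma}

\begin{proof}
Replacing $v$ by $(1-s)v+s$ and letting $s\downarrow0$, we may assume that $w$ is bounded. If the inequality fails, then for small $\ve>0$ the function
\[
(1-\ve)T_E(x)-\frac{|x-y|^2}{w(y)-1}
\]
has a positive supremum $\kappa$. It is attained at some $x_0\in E$ and $y_0\notin\overline E$. With $T=(1-\ve)T_E-\kappa$ we have $T(x)(w(y)-1)\le|x-y|^2$, with equality at $(x_0,y_0)$.

After a translation and a dilation, $y_0=w(y_0)x_0$ and $|x_0||y_0|=1$. Let $p(x)=1-|x|^2$. The equality and the first order condition in $x$ give $T(x_0)=p(x_0)>0$ and $\nabla T(x_0)=\nabla p(x_0)$.

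The function $w^*(x)=|x|^2w(x/|x|^2)$ is a negative power of the Kelvin transform of $v$. Hence it is subharmonic near $x_0$, and $w^*(x_0)=1$. Taking $y=x/|x|^2$, we get $T\,(w^*-|x|^2)\le p^2$ near $x_0$. In terms of $g_1=T-p$ and $g_2=w^*-1$, this reads
\[
p\,(g_1+g_2)+g_1g_2\le0,\qquad g_1(x_0)=g_2(x_0)=0,\quad\nabla g_1(x_0)=0.
\]
It follows that $\nabla g_2(x_0)=0$ and $\Delta(g_1+g_2)(x_0)\le0$. This contradicts $\Delta g_1=2n\ve$ and $\Delta g_2\ge0$.

For the last assertion, take $x=z-s\nu$ and $y=z+s\nu$, where $\nu$ is the outer normal at $z\in\partial E$, and let $s\downarrow0$.
\end{proof}

The next lemma is an iterated partial balayage; compare \cite{GS}.

\begin{lemma}[Capacitary layers]\label{layers}
Let $g\ge0$ be bounded with compact support, and let $\delta>0$. Then $g=\nu_1+\dots+\nu_J$, where $\nu_j\ge0$ and $V_j:=I_2\nu_j\le\delta$, and the function $M=\delta\sum_j\one_{\{V_j=\delta\}}$ satisfies
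\[
\int gM\ge\frac12\int g\,I_2g-\frac\delta2\int g.
\]
\end{lemma}

\begin{proof}
Let $\nu_1$ maximize $\delta\int\nu-\frac12\int\nu I_2\nu$ over $0\le\nu\le g$. Then $V_1\le\delta$ a.e.\ on $\{\nu_1>0\}$, and $V_1\ge\delta$ a.e.\ on $\{\nu_1<g\}$. The continuous function $V_1$ is therefore harmonic in the bounded open set $\{V_1>\delta\}$, which must be empty. So $V_1\le\delta$, with equality a.e.\ on $\{\nu_1<g\}$.

Repeat the construction with $g-\nu_1$, and so on. If a step does not exhaust the remainder, then $\max V_j=\delta$, and so $\int\nu_j\ge c(n,\delta,\|g\|_\infty)>0$. Hence the process stops. For $i<j$ we have $V_i=\delta$ a.e.\ on $\{\nu_j>0\}$. Therefore
\[
\int gM\ge\sum_{i<j}\int\nu_jV_i=\frac12\int gI_2g-\frac12\sum_j\int\nu_jV_j\ge\frac12\int gI_2g-\frac\delta2\int g.\qedhere
\]
\end{proof}

We now construct the deformation. Put $\sigma=(\alpha-2)/2$. Fix a bounded Borel set $A$, a ball $B_R\supset A$, and $\delta,\ve>0$. Let
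\[
\mu_1=\mu\one_A,\qquad\mu_2=\mu\one_{B_R\setminus A},\qquad g=\one_{B_R}I_\sigma\mu_1.
\]
Apply Lemma \ref{layers} to $g$. For $(x,\theta)\in\R^n\times\R$, set
\[
W^0(x,\theta)=\sum_j\min\big\{V_j(x),\,\delta e^{(2-n)\theta}\big\},\qquad W(x,\theta)=\iint W^0(x-y,\theta+s)\,\zeta(y,s)\,dy\,ds,
\]
where $\zeta$ is a smooth probability density supported in $B_\ve\times(0,\ve)$. Then $W=I_2(-\Delta W)$ and $W_\theta\le0$. Both $\Delta W$ and $W_\theta$ have compact support in $x$, locally uniformly in $\theta$. Let $\tilde\mu_2$ be a mollification of $\mu_2$ at scale $\ve$, and define
\begin{gather*}
\W=e^{-\sigma\theta}I_\sigma W+e^{-2\sigma\theta}I_\alpha\tilde\mu_2+\ve,\qquad U=e^{(n-2)\theta}\W,\\
u^*=U(\cdot,0),\qquad Z^*=U_\theta(\cdot,0).
\end{gather*}
For a radial $u$ of finite energy and $A$ a large concentric ball, $U$ approximates the dilation $u(e^{-\theta}x)$. In general, $Z^*$ is our substitute for $-x\cdot\nabla u$.

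For $X\in\R^n$ consider the degenerate elliptic operator with constant coefficients
\[
\D_X=|X|^2\Delta_x+2X\cdot\nabla_x\partial_\theta+\partial_\theta^2+(n-2)\partial_\theta.
\]

\begin{lemma}[Speed of the level sets]\label{speed}
We have $\D_XW\le0$ and $\D_X\W\le0$ for all $X$. Moreover $U_\theta>0$ and $Z^*\le(n-2)u^*$.

Let $t>\ve$ be a regular value of $u^*$, and let $E=\{u^*>t\}$. For $y\notin E$ define $\vartheta(y)\ge0$ by $U(y,\vartheta(y))=t$. Then $v=e^{(2-n)\vartheta}$ satisfies the assumptions of Lemma \ref{two}, and
\begin{equation}\label{sp}
\frac12|\nabla T_E|\le\frac{Z^*}{|\nabla u^*|}\qquad\text{on }\partial E.
\end{equation}
\end{lemma}

\begin{proof}
We have $\D_XV_j\le0$ and $\D_Xe^{(2-n)\theta}=0$. The minimum of two supersolutions is a distributional supersolution, as one sees by approximating $\min$ by smooth concave nondecreasing functions. Hence $\D_XW\le0$.

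Next we claim that
\begin{equation}\label{comm}
\D_X\big(e^{-\sigma\theta}I_\sigma W\big)(x,\theta)=e^{-\sigma\theta}\int K_\sigma(z)\,(\D_{X-z}W)(x-z,\theta)\,dz.
\end{equation}
Indeed, $\D_{X-z}=\D_X+(|z|^2-2X\cdot z)\Delta-2z\cdot\nabla\partial_\theta$, while
\[
|z|^2K_\sigma=\sigma(n-2-\sigma)K_{\sigma+2},\qquad zK_\sigma=-\sigma\nabla K_{\sigma+2}.
\]
So both sides of \eqref{comm} equal
\[
e^{-\sigma\theta}I_\sigma\big[\D_XW-2\sigma X\cdot\nabla W-2\sigma W_\theta-\sigma(n-2-\sigma)W\big].
\]
Also $G\in W^{2,1}_{loc}$, and a direct computation gives
\[
\D_X\big(e^{-2\sigma\theta}G\big)=-2\sigma\gamma\,e^{-2\sigma\theta}G(x)\,\frac{|X-x|^2}{|x|^2}\le0.
\]
Thus each of the three terms of $\W$ is a supersolution of $\D_X$.

The choice $X=0$ shows that $e^{(2-n)\theta}U_\theta$ is nonincreasing in $\theta$. Since $U\to\infty$ as $\theta\to\infty$, this forces $U_\theta>0$. The bound on $Z^*$ follows from $\W_\theta\le0$.

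The set $E$ is bounded, because $u^*\to\ve$ at infinity, and $\vartheta$ is smooth. Let $H=\W-te^{(2-n)\theta}$. On the graph of $\vartheta$ we have $H=0$ and $0<H_\theta\le(n-2)t$. Taking the Laplacian of the identity $H(y,\vartheta(y))=0$, we find
\begin{equation}\label{arr}
H_\theta\,\frac{\Delta v}{(n-2)v}=-H_\theta\big(\Delta\vartheta-(n-2)|\nabla\vartheta|^2\big)=|\nabla\vartheta|^2\,\D_X\W,\qquad X=\frac{\nabla\vartheta}{|\nabla\vartheta|^2}.
\end{equation}
Where $\nabla\vartheta=0$, the right side is replaced by $\Delta\W\le0$. So $v$ is superharmonic. On $\partial E$ we have $|\nabla v|=(n-2)|\nabla u^*|/Z^*$, and Lemma \ref{two} gives \eqref{sp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Step 1. We estimate $\int_AZ^*d\mu$. At $\theta=0$,
\[
Z^*=(n-2-\sigma)I_\sigma W+I_\sigma W_\theta+\gamma I_\alpha\tilde\mu_2+(n-2)\ve.
\]
As $\ve\to0$, the function $u^*$ converges uniformly to $I_{\sigma+2}g+I_\alpha\mu_2$. This limit increases to $u$ as $R\to\infty$, because $2\sigma+2=\alpha$.

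For $\theta>0$ we have $W^0_\theta\le-(n-2)e^{(2-n)\theta}M$. Hence
\[
\limsup_{\ve\to0}\int\mu_1I_\sigma W_\theta\le\limsup_{\ve\to0}\int gW_\theta\le-\frac{n-2}2\Big(\int gI_2g-\delta\int g\Big).
\]
As $R\to\infty$, both $\int gI_2g$ and $\int\mu_1I_{\sigma+2}g$ increase to $\int\mu_1I_\alpha\mu_1$. Note that
\[
(n-2-\sigma)-\frac{n-2}2=\frac\gamma2.
\]
Choose $R$ large, then $\delta$ small, then $\ve$ small. We obtain a sequence of deformations whose functions $u^*=u_k$ and $Z^*=Z_k$ satisfy
\begin{gather}
u_k\le u+1/k\ \text{ in }\R^n,\qquad u_k\to u\ \text{ locally uniformly},\label{app}\\
\limsup_{k\to\infty}\int_AZ_k\,d\mu\le\frac\gamma2\int_Au\,d\mu+\frac\gamma2\int_A\int_{A^c}G(x-y)\,d\mu(y)\,d\mu(x).\label{Z}
\end{gather}
Along a subsequence, $Z_k\rightharpoonup Z$ weakly-$*$ in $L^\infty_{loc}$.

Step 2. We pass to the limit in the level sets. Let $E_t=\{u>t\}$, and let $T_t$ be the supremum of $T_E$ over smooth $E\Subset E_t$. This function does not depend on $A$. By Sard's theorem, almost every $t$ is a regular value of all the $u_k$. For such $t$, let $T_t^k$ be the function $T_E$ of $E=\{u_k>t\}$. By \eqref{app} and the comparison principle,
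\begin{equation}\label{sand}
T_t\le\liminf_kT_t^k,\qquad T_t^k\le T_{t-2/k}.
\end{equation}

Take $A=\emptyset$ for a moment. If $u(y)\le t/2$, then $e^{\gamma\vartheta_k(y)}\to t/u(y)\ge2$, so Lemma \ref{two} gives $T_t(x)\le C|x-y|^2$. By \eqref{m}, $T_t(x)\le Cr^2$ whenever $t\ge Cm(x,r)$. Therefore $T_t$ is locally bounded, and
\begin{equation}\label{tors}
\int_0^\infty f(t)\,T_t(x)\,dt\le C\int_0^\infty rF\big(Cm(x,r)\big)\,dr.
\end{equation}

Return to a general $A$. The monotone maps $t\mapsto T_t$ and $t\mapsto\one_{E_t}$ are continuous in $L^1_{loc}$ outside a countable set. So by \eqref{app} and \eqref{sand}, for a.e.\ $t$,
\[
\tfrac12|\nabla T_t^k|\,\mathcal H^{n-1}|_{\{u_k=t\}}=n\one_{\{u_k>t\}}+\tfrac12\Delta T_t^k\ \rightharpoonup\ \omega_t:=n\one_{E_t}+\tfrac12\Delta T_t
\]
as nonnegative measures. By the coarea formula, \eqref{sp} and Fatou's lemma,
\[
\int_0^\infty\phi(t)\int\chi\,d\omega_t\,dt\le\int\chi\,\phi(u)\,Z\,dx
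\]
for nonnegative $\phi\in C_c(0,\infty)$ and $\chi\in C_c(\R^n)$. In each of $\phi$ and $\chi$ this is an inequality between Radon measures. It therefore extends first to $\phi=f$ and then to $\chi=\one_A$. Thus $\int f(t)\,\omega_t(A)\,dt$ is at most the right side of \eqref{Z}.

Step 3. Take $A=\{\eta>s\}$ and integrate over $s>0$. This gives
\[
\int_0^\infty f(t)\int\eta\,d\omega_t\,dt\le\frac\gamma2\int\eta u\,d\mu+\frac\gamma4\iint G(x-y)|\eta(x)-\eta(y)|\,d\mu\,d\mu.
\]
Since $\int\eta\,d\omega_t=n\int_{E_t}\eta+\frac12\int T_t\Delta\eta$, the theorem follows from \eqref{tors}.
\end{proof}

We turn to Theorem \ref{T2}. The first estimate does not use \eqref{P}.

\begin{lemma}[Estimate at all scales]\label{basic}
For all $x$ and $r$,
\[
r^\alpha F\big(2^{-\gamma}m(x,r)\big)\le C\,m(x,r)\,b(x,r).
\]
\end{lemma}

\begin{proof}
Let $x=0$ and $t=2^{-\gamma}m(0,r)$, so that $u\ge t$ on $B_r$. For $0\le\phi\in C_c(0,\infty)$ put $\Psi(u)=\int\phi(s)\min\{u,s\}\,ds$. Then $-\Delta\Psi(u)\ge\phi(u)|\nabla u|^2$. Testing with a cutoff and using the coarea formula, we get for a.e.\ $s$ and all $\rho$
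\[
\int_{\{u=s\}\cap B_\rho}|\nabla u|\le Cs\rho^{n-2}.
\]
Let $s<t$. By \eqref{m}, the density of $E_s$ in $B_\rho$ tends to $0$ as $\rho\to\infty$. So it equals $1/2$ for some $\rho>r$. For this $\rho$, the relative isoperimetric inequality gives $\mathcal H^{n-1}(\{u=s\}\cap B_\rho)\ge c\rho^{n-1}$. By the Cauchy--Schwarz inequality, for a.e.\ $s<t$,
\[
\int_{\{u=s\}}\frac{G}{|\nabla u|}\ge c\,\rho^{-\gamma}\,\frac{\rho^n}s\ge\frac{c\,r^\alpha}t.
\]
Multiply by $f(s)$, integrate over $0<s<t$, and note that $\{u<t\}$ lies outside $B_r$.
\end{proof}

\begin{lemma}[Pohozaev identity]\label{poh}
Let $\chi\geq0$ be radial, nonincreasing, Lipschitz and compactly supported. Then
\begin{equation}\label{poh1}
\int\chi P(u)+\frac\gamma4\iint G(x-y)\,|\chi(x)-\chi(y)|\,\frac{\big||x|^2-|y|^2\big|}{|x-y|^2}\,d\mu\,d\mu=\int F(u)\,|x\cdot\nabla\chi|.
\end{equation}
If \eqref{P} holds and $r<r'\le2r$, then
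\begin{equation}\label{poh2}
\Pi(B_r)+c\,\mu(B_r)\,b(0,2r)\le\frac{r'}{r'-r}\int_{B_{r'}\setminus B_r}F(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $X(x)=\chi(x)x$. Differentiating \eqref{ie} and symmetrizing, we obtain
\[
\int F(u)\operatorname{div}X=-\int X\cdot\nabla u\,d\mu=\frac\gamma2\iint G(x-y)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu\,d\mu.
\]
The numerator equals $\frac12(\chi(x)+\chi(y))|x-y|^2+\frac12(\chi(x)-\chi(y))(|x|^2-|y|^2)$. This gives \eqref{poh1}. For \eqref{poh2}, let $\chi$ fall linearly from $1$ to $0$ between $r$ and $r'$, and keep only the pairs with $|x|\le r$ and $|y|\ge2r$.
\end{proof}

From now until the end of Section \ref{S3} we assume \eqref{P}. Then $F$ is positive and nondecreasing, and $F(t)/t^q$ is nonincreasing. Put
\[
\ell(t)=\big(t^2/F(t)\big)^{1/\alpha},\qquad\text{so that}\qquad\Lambda(t)=t^2\ell(t)^\gamma=F(t)\ell(t)^n.
\]
The function $\Lambda$ is nondecreasing. Each of $F$, $\ell$ and $\Lambda$ changes by a bounded factor when $t$ is doubled; we call this \emph{doubling}. With $m=m(x,r)$, Lemma \ref{basic} gives
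\begin{equation}\label{scale}
r\le C\ell(m),\qquad r^\gamma m^2+r^nF(m)\le C\Lambda(m).
\end{equation}
The rescaled function $a\,u(x_0+\rho x)$ solves \eqref{ie} with non-linearity $a\rho^\alpha f(t/a)$, which again satisfies \eqref{P}. This rescaling multiplies both $\Pi$ and $\Lambda$ by $a^2\rho^{-\gamma}$, and divides $\ell$ by $\rho$. Finally,
\begin{equation}\label{grad}
\nabla\big(F(u)u^{-q}\big)=-\tfrac2\gamma\,P(u)\,u^{-q-1}\nabla u\qquad\text{a.e.}
\end{equation}

Let $h(y)$ be the least $r$ with $m(y,r)=u(y)/2$. The function $h$ is positive and lower semicontinuous, and $u(y)\le2m(y,r)$ for $r\le h(y)$. The next lemma adapts the analysis of isolated blow up points (see \cite{JLX}) to non-linearities that satisfy only \eqref{P}.

\begin{lemma}[Neck estimate]\label{neck}
Let $u_k$ solve \eqref{ie} with non-linearities $f_k$ satisfying \eqref{P}. Suppose that $D_k\to\infty$ and
\[
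u_k(0)=h_k(0)=1,\qquad h_k\ge c_1>0\ \text{ on }B_{D_k},\qquad\Pi_k(B_{D_k})=o(\Lambda_k(1)).
\]
Then, along a subsequence, $D_k^2\le C\ell_k(m_k(0,D_k))$ with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Step 1. The limit is a bubble. Since $m_k(0,1)=1/2$, we have on $B_{D_k}$
\[
c(1+|x|)^{-\gamma}\le u_k(x)\le2m_k(x,c_1)\le C(1+|x|)^\gamma.
\]
By \eqref{scale}, $F_k(1)\le C$. Hence the functions $f_k(t)\le qF_k(t)/t$ and $\mu_k$ are locally uniformly bounded. Along a subsequence, $u_k\to u$ in $C^1_{loc}$ and $F_k\to F$ locally uniformly. Also
\[
\tfrac12=u_k(0)-m_k(0,1)\le\int_{B_1}G\,d\mu_k\le CF_k(1).
\]
So $F>0$, $\Lambda_k(1)\le C$, and $\Pi_k(B_{D_k})\to0$. By \eqref{grad}, $F(u)=\kappa u^q$ for some $\kappa>0$, and $\mu_k\to\mu:=q\kappa u^\tau$ in $L^1_{loc}$.

Since $G(x-y)/G(y)\to1$ as $|y|\to\infty$, the limit satisfies $u=I_\alpha\mu+b_\infty$, where
\[
b_\infty=\lim_{R\to\infty}\lim_{k\to\infty}b_k(0,R).
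\]
If $b_\infty>0$, then $\mu$ has a positive lower bound and $I_\alpha\mu=\infty$. So $b_\infty=0$, and $u$ is a bubble by (A).

Put $a=c_\alpha\mu(\R^n)<\infty$ and $M_k(\rho)=\rho^\gamma m_k(0,\rho)$. Then $\lim_kM_k(\rho)\le a$ for every fixed $\rho$.

Step 2. Pointwise bounds. Let $\delta\in(0,1)$, and choose $R$ with $c_\alpha\mu(B_R)>a-\delta$. Let $\rho_k$ be the largest $\rho\le D_k$ with $M_k(\rho)\le a+\delta$. Then $\rho_k\to\infty$. For large $k$, the annulus $\mathcal N=B_{\rho_k}\setminus\overline{B_R}$ satisfies $\mu_k(\mathcal N)\le C\delta$.

For $1\le\rho\le\rho_k$ we have $\frac12\le M_k(\rho)\le a+1$. For $y\in B_{\rho_k}$ and $s\le\rho_k$ we have $m_k(y,s)\le Cs^{-\gamma}$, and hence $u_k(y)\le C$. Then \eqref{scale} and doubling give $\mu_k\le Cu_k^{n/\gamma}$ on $B_{\rho_k}$. These constants do not depend on $\delta$.

Let $s(y)=\operatorname{dist}(y,\partial\mathcal N)$, and let $y$ maximize $s^\gamma u_k$ over $\mathcal N$. On $B=B_{s(y)/2}(y)$ we have $u_k\le2^\gamma u_k(y)$. Therefore
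\[
u_k(y)\le m_k\big(y,s(y)/2\big)+C\|\mu_k\|_{L^1(B)}^{\alpha/n}\|\mu_k\|_{L^\infty(B)}^{\gamma/n}\le Cs(y)^{-\gamma}+C\delta^{\alpha/n}u_k(y).
\]
Fix $\delta$ so small that the last term can be absorbed. We obtain the first of the bounds
\begin{equation}\label{pt}
u_k(y)\asymp(1+|y|)^{-\gamma}\ \ \big(|y|\le\tfrac{\rho_k}2\big),\qquad|\nabla u_k(y)|\le C|y|^{-\gamma-1}\ \ \big(1\le|y|\le\tfrac{\rho_k}4\big).
\end{equation}
The second follows by differentiating \eqref{ie}, since $\mu_k\le C|y|^{-n}$ on $B_{|y|/2}(y)$.

Step 3. The non-linearity stays critical along the neck. Let
\[
Y(\rho)=\rho^nF_k(\rho^{-\gamma}),\qquad\varphi(\rho)=\rho^nY(\rho),\qquad\text{so that}\quad\varphi'(\rho)=2\rho^{2n-1}P_k(\rho^{-\gamma})\ge0.
\]
We claim that $\varphi(\rho_k)\le C$. By \eqref{poh2} and \eqref{pt},
\begin{equation}\label{Y0}
\Pi_k(B_\rho)+b_k(0,2\rho)\le CY(\rho)\qquad(1\le\rho\le\rho_k/4).
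\end{equation}
Lemma \ref{basic} gives $Y(\rho')\le Cb_k(0,\rho')$ for $1\le\rho'\le\rho_k$. With \eqref{Y0} and doubling, this yields
\begin{equation}\label{Y1}
Y(\rho')\le CY(\rho)\qquad(1\le\rho\le\rho'\le\rho_k).
\end{equation}

By \eqref{pt}, there are constants $s_0$ and $c_2$ with the following property. For $s_0\le s\le c_2\rho_k$, every ray from the origin contains a point $y\in B_{\rho_k/4}$ with $u_k(y)=s^{-\gamma}$, $|y|\asymp s$ and $|\nabla u_k(y)|\le Cs^{-\gamma-1}$. The one-dimensional area formula on each ray and \eqref{Y0} give
\begin{equation}\label{Y2}
\int_{s_0}^\rho s^{-n}\varphi'(s)\,ds\le C\,\Pi_k(B_{C\rho})\le CY(\rho)\qquad(s_0\le\rho\le c_2\rho_k).
\end{equation}

Let $L>1$ and $\rho=c_2\rho_k/L$, with $k$ so large that $\rho\ge s_0$. Since $s^{-n}\varphi'=Y'+nY/s$, the bounds \eqref{Y1} and \eqref{Y2} imply
\[
Y(L\rho)\log L\le C\int_\rho^{L\rho}Y(s)\,\frac{ds}s\le CY(\rho),
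\]
with $C$ independent of $L$. Using \eqref{Y2} once more,
\[
\rho^{-n}\big(\varphi(\rho)-\varphi(s_0)\big)\le CY(L\rho)\le\frac C{\log L}\,\rho^{-n}\varphi(\rho).
\]
For a fixed large $L$ we get $\varphi(\rho)\le2\varphi(s_0)\le C$. The claim follows by doubling.

Step 4. By Step 3 and \eqref{pt}, $\mu_k\le C(1+|y|)^{-n-\alpha}$ on $B_{\rho_k/2}$. By \eqref{Y0}, $b_k(0,\rho_k/2)\le C\rho_k^{-n}$. Hence
\[
M_k(\rho_k)\le c_\alpha\mu_k(B_{\rho_k/2})+\rho_k^\gamma\,b_k(0,\rho_k/2)\to a.
\]
So $\rho_k=D_k$ for large $k$. Finally, $\ell_k(m_k(0,D_k))^\alpha\asymp D_k^{2\alpha}/\varphi(D_k)\ge cD_k^{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Normalize $x=0$, $r=1$ and $m=1$. By \eqref{scale}, $\ell(1)\ge c$. Let $N=2+2\gamma/\alpha$. We claim that for suitable $\ve_0$ and $C$,
\begin{equation}\label{hb}
(1-|y|)^N\le C\ell(1)\,h(y)\qquad\text{in }B_1.
\end{equation}

Otherwise there are solutions $u_k$ with $\Pi_k(B_1)\le\Lambda_k(1)/k$ for which the maximum of $(1-|y|)^N/h_k(y)$ exceeds $k\ell_k(1)$. Let $z_k$ be a maximum point, and put $d_k=1-|z_k|$. Then $h_k\ge2^{-N}h_k(z_k)$ on $B_{d_k/2}(z_k)$, and $D_k:=d_k/(2h_k(z_k))\to\infty$. Since $u_k(z_k)\ge2^{-\gamma}$, the functions $u_k(z_k+h_k(z_k)\,\cdot)/u_k(z_k)$ satisfy the assumptions of Lemma \ref{neck}. Scaling back, we obtain
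\[
\frac{d_k^2}{h_k(z_k)}\le C\ell_k\big(m_k(z_k,d_k/2)\big)\le Cd_k^{-2\gamma/\alpha}\ell_k(1).
\]
The second inequality holds because $c\le m_k(z_k,d_k/2)\le Cd_k^{-\gamma}$ and $F_k$ is nondecreasing. This contradiction proves \eqref{hb}.

Let $|y|\le1/2$ and $\rho=c/\ell(1)$, with $c$ so small that $\rho\le\min\{h(y),1\}$. Then
\[
u(y)\le2m(y,\rho)\le C\rho^{-\gamma}\le C\Lambda(1).
\]
On $B_{1/4}$ we also have $u\le I_\alpha(\mu\one_{B_{1/2}})+C$, with $\mu(B_{1/2})\le C$. The weak type estimate for $I_\alpha$ gives $|E_t\cap B_{1/4}|\le Ct^{-n/\gamma}$. Hence $\int_{B_{1/4}}u^q\le C\Lambda(1)^{n/\gamma}$. Since $F(u)\le CF(1)u^q=C\Lambda(1)^{-\alpha/\gamma}u^q$ there, the proof is complete.
\end{proof}

\section{Classification of solutions}\label{S3}

The main step towards Theorem \ref{T3} is a universal bound for $\Pi$. We use Theorem \ref{T2} to estimate the errors in Theorem \ref{T1} by $\Pi$ itself.

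\begin{proposition}[Universal bound]\label{univ}
If $u$ solves \eqref{ie}, then $\Pi(B_r(x))\le C\Lambda(m(x,r))$ for all $x$ and $r$, where $C=C(n,\alpha)$.
\end{proposition}

\begin{proof}
Step 1. We show that for $0<\ve<1$,
\begin{equation}\label{abs}
\Pi(B_r(x))\le C\ve\,\Pi(B_{4r}(x))+C_\ve\Lambda(m(x,r)).
\end{equation}
Normalize $x=0$, $r=1$ and $m(0,1)=1$. Put
\[
J(y,\rho)=m(y,\rho)\mu(y)+F(m(y,\rho)).
\]
Apply Theorem \ref{T1} with $\one_{B_1}\le\eta\le\one_{B_2}$. For the first error term, use
\[
\int G(y-z)\min\{|y-z|,1\}\,d\mu(z)=\int_0^1b(y,\rho)\,d\rho.
\]
In the second error term, use \eqref{scale} for radii larger than $1$. We get
\begin{equation}\label{J0}
\Pi(B_1)\le C\Lambda(1)+C\int_{B_2}\int_0^1J(y,\rho)\,d\rho\,dy.
\end{equation}
The function $J$ is nonincreasing in $\rho$, and $J\le(q+1)F(u)$. By \eqref{scale},
\begin{equation}\label{J1}
\int_{B_\rho(z)}J(y,\rho)\,dy\le C\Lambda(m(z,\rho)).
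\end{equation}

For $j\ge0$ let $r_j=2^{-j}\ve$ and
\[
H_j=\big\{z\in B_2:\ \Pi(B_{r_j}(z))>\ve_0\Lambda(m(z,r_j))\big\}.
\]
These sets decrease and have empty intersection. For $y\in H_j\setminus H_{j+1}$,
\[
\int_0^1J(y,\rho)\,d\rho\le Cr_jF(u(y))+\sum_{i=1}^jr_iJ(y,r_i)+J(y,\ve).
\]
So the double integral in \eqref{J0} is at most a constant times
\[
\int_{B_2}J(\cdot,\ve)+\int_{B_2\setminus H_0}F(u)+\sum_{j\ge0}r_j\Big(\int_{H_j}J(\cdot,r_j)+\int_{H_j\setminus H_{j+1}}F(u)\Big).
\]
The first two terms are at most $C_\ve\Lambda(1)$, by \eqref{J1} and Theorem \ref{T2} respectively.

If $z\in H_j$, then \eqref{J1} gives $\int_{B_{r_j/8}(z)}J(\cdot,r_j)\le C\Pi(B_{r_j}(z))$. If $z\in H_j\setminus H_{j+1}$, then Theorem \ref{T2} at radius $r_j/2$ gives
\[
\int_{B_{r_j/8}(z)}F(u)\le C\Lambda(m(z,r_j))\le C\Pi(B_{r_j}(z)).
\]
Sum these bounds over maximal $r_j/8$-separated subsets of $H_j$ and of $H_j\setminus H_{j+1}$. The balls $B_{r_j}(z)$ have bounded overlap, so each bracket is at most $C\Pi(B_4)$. Since $\sum r_j=2\ve$, this proves \eqref{abs}.

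Step 2. Keep the normalization and let $N=2n\gamma/\alpha$. If $B_{2\rho}(y)\subset B_2$, then $c\le m(y,\rho)\le C\rho^{-\gamma}$, and so $\Lambda(m(y,\rho))\le C\rho^{-N}\Lambda(1)$. Let
\[
\Theta=\sup\big\{\rho^N\Pi(B_\rho(y)):\ B_{2\rho}(y)\subset B_2\big\}<\infty.
\]
Cover $B_\rho(y)$ by a bounded number of balls of radius $\rho/8$ centered in it, and apply \eqref{abs} to each. This gives $\Theta\le C\ve\Theta+C_\ve\Lambda(1)$. For a small fixed $\ve$ we conclude that $\Pi(B_1)\le\Theta\le C\Lambda(1)$.
\end{proof}

\begin{proposition}\label{zero}
If $u$ solves \eqref{ie}, then $\Pi(\R^n)=0$.
\end{proposition}

\begin{proof}
Letting $r\to\infty$ in Proposition \ref{univ} gives $\Pi(\R^n)\le C\Lambda(0+)<\infty$. So we may assume that $\Lambda(0+)>0$. Then $F(t)/t^q$ increases to a finite limit $\kappa$ as $t\downarrow0$, and $f(t)\le q\kappa t^\tau$.

For large $|x|$, Theorem \ref{T2} applies in $B_{|x|/2}(x)$. It gives
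\begin{equation}\label{far}
u(x)\,|x|^\gamma\,m(0,|x|)\le C.
\end{equation}
The function $\mathcal E(R)=R^\gamma m(0,R)^2$ is bounded, by \eqref{scale}. There are two cases.

Case 1: $\mathcal E(R)\to0$ along a sequence $R\to\infty$. By \eqref{far}, $\int_{B_{2R}\setminus B_R}u\,d\mu\le C$. Divide this annulus into $j$ shells of equal width. One of them, say $S$, satisfies
\[
\int_S\mu^{1+1/\tau}\,dx\le C\int_Su\,d\mu\le C/j.
\]
On the middle third $S'$ of $S$ we have $u\le I_\alpha(\mu\one_S)+C_jm(0,R)$. By \eqref{poh2} and the Hardy--Littlewood--Sobolev inequality,
\[
\Pi(B_R)\le Cj\int_{S'}u^q\le Cj^{1-\tau}+C_j\,\mathcal E(R)^{n/\gamma}.
\]
Let $R\to\infty$ along the sequence, and then let $j\to\infty$. This gives $\Pi(\R^n)=0$.

Case 2: $\liminf_{R\to\infty}\mathcal E(R)>0$. We show that this is impossible. By \eqref{m} and \eqref{far}, $u\asymp|x|^{-\gamma/2}$ at infinity. The solutions $u_R=R^{\gamma/2}u(R\,\cdot)$ have sources $\mu_R\le C|x|^{-(n+\alpha)/2}$. Since $\Pi(\R^n)<\infty$, we also have $P_R(u_R)\to0$ in $L^1_{loc}(\R^n\setminus\{0\})$.

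Along a sequence, therefore, $u_R\to v$ locally uniformly away from the origin, and $\mu_R\to q\kappa v^\tau$ a.e. By dominated convergence, $v=I_\alpha(q\kappa v^\tau)$. Moreover $v\asymp|x|^{-\gamma/2}$, so $v$ is radial by (B).

Write $v=|x|^{-\gamma/2}\psi(\log|x|)$. Then $\inf\psi>0$ and $\psi=\mathcal K*\psi^\tau$ on $\R$, where
\[
\mathcal K(s)=q\kappa c_\alpha\int_{\mathbb S^{n-1}}(2\cosh s-2\omega_1)^{-\gamma/2}\,d\omega.
\]
This kernel is even and decreases to $0$ on $(0,\infty)$. Apply \eqref{poh1} to $u_R$, drop its first term, and pass to the limit by Fatou's lemma. Since $\chi$ is arbitrary, we obtain for a.e.\ $s_0$
\[
q\iint_{s<s_0<s'}|\mathcal K'(s'-s)|\,\psi(s)^\tau\psi(s')^\tau\,ds\,ds'\le\psi(s_0)^q.
\]
Bound one factor $\psi^\tau$ below by its infimum and integrate in that variable. Averaging the two ways of doing so, we see that the double integral is at least $\frac12(\inf\psi)^\tau\psi(s_0)$. Hence $\psi^\tau\ge\frac q2(\inf\psi)^\tau$ a.e. This is impossible, because $q>2$.
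\end{proof}

It remains to pass from \eqref{pde} to \eqref{ie}. This step does not use \eqref{P}.

\begin{lemma}\label{rep}
If $u\in\mathcal L_2$ is a positive continuous solution of \eqref{pde}, then $u=\inf u+I_\alpha(f(u))$.
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty$ and $g=I_{\alpha-2}\psi$. Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is smooth, radial and nonincreasing, and $\one_{B_1}\le\chi\le\one_{B_2}$. For large $R$,
\[
\big|(-\Delta)^{\alpha/2}(g\chi_R)+\Delta\psi\big|=\big|(-\Delta)^{\alpha/2}\big(g(1-\chi_R)\big)\big|\le C(R+|x|)^{-n-2}.
\]
For $|x|\le4R$ this follows by scaling, since $|\nabla^jg|\le C_j(1+|x|)^{\alpha-2-n-j}$. For $|x|>4R$ the left side is at most $C\|g\chi_R\|_{L^1}|x|^{-n-\alpha}\le CR^{\alpha-2}|x|^{-n-\alpha}$.

Test \eqref{pde} with $g\chi_R$ and let $R\to\infty$. We get $-\Delta u=I_{\alpha-2}(f(u))$. The Riesz decomposition of the positive superharmonic function $u$ finishes the proof.
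\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) By Lemma \ref{rep}, $u$ solves \eqref{ie}. By Proposition \ref{zero} and \eqref{grad}, $F(u)=\kappa u^q$ for some $\kappa>0$, and $f(u)=q\kappa u^\tau$ a.e. So $u$ has the form \eqref{bubble} by (A). Also $F(t)=\kappa t^q$ on the range $(0,\max u]$ of $u$, which gives the assertion on $f$.

(2) Let $C_0=\inf u>0$, and suppose that $u\not\equiv C_0$. By Lemma \ref{rep}, $u>C_0$ everywhere and $f(t_0)>0$ for some $t_0>C_0$. Under either hypothesis, $f$ has a positive lower bound on $[C_0,t_0]$. The averages of the potential $u-C_0$ over $B_R$ tend to $0$, so the density of $\{u\le t_0\}$ in $B_R$ tends to $1$. Then $I_\alpha(f(u))=\infty$, a contradiction.
\end{proof}

\section{Application to radial symmetry}\label{S4}

In this section \eqref{P} is not assumed.

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{rep}, $u$ solves \eqref{ie}. Use the deformation of Section \ref{S2} with $A=B_k$. Since $\iint G(x-y)\,d\mu\,d\mu<\infty$, a diagonal choice of the parameters gives \eqref{app}, $g_k\uparrow I_\sigma\mu$, and
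\[
Z_k\rightharpoonup Z,\qquad\int Z\,d\mu\le\frac\gamma2\int u\,d\mu.
\]

Step 1. Equality holds at some level. For a.e.\ $t$ put
\[
S_k(t)=\int_{\{u_k=t\}}\frac{Z_k}{|\nabla u_k|},\qquad S(t)=\liminf_kS_k(t).
\]
By \eqref{sp}, $S(t)\ge n|E_t|$. For each $t>0$ the sets $\{u_k>t\}$, with $k$ large, lie in a fixed ball. So the argument in Step 2 of the proof of Theorem \ref{T1} yields
\[
n\int F(u)\le\int_0^\infty f(t)S(t)\,dt\le\int Z\,d\mu\le\frac\gamma2\int u\,d\mu.
\]
In particular $F(u)\in L^1$. Apply \eqref{poh1} with $\chi_R$ and let $R\to\infty$. By dominated convergence, $\int P(u)=0$. Hence all the inequalities above are equalities. We can therefore fix $t\in(0,\max u)$, regular for all $u_k$, and a subsequence with $S_k(t)\to n|E_t|$.

Step 2. The functions $v_k$ of Lemma \ref{speed} at the level $t$ become harmonic. Since $u$ and $u_k$ are superharmonic, the sets $\Omega=\{u<t\}$ and $\{u_k<t\}$ have no bounded components, and so they are connected. Fix $B_\rho\supset\{u\ge t\}$. Let $p_k\le v_k$ be the capacitary potential of $\{u_k\ge t\}$, and put $\kappa_k=\min_{\partial B_\rho}(v_k-p_k)$.

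The maximum principle gives $1-v_k\le(1-\kappa_k)(1-p_k)$ in $B_\rho\cap\{u_k<t\}$. Thus $|\nabla v_k|\le(1-\kappa_k)|\nabla p_k|$ on $\{u_k=t\}$. Applying Lemma \ref{two} to $p_k$, we get
\[
n\,|\{u_k>t\}|\le(1-\kappa_k)S_k(t).
\]
So $\kappa_k\to0$. By the weak Harnack inequality, the nonnegative superharmonic functions $v_k-p_k$ tend to $0$ in $L^1_{loc}(\Omega)$. So do their gradients and their Laplacians.

Along a subsequence, $p_k$ converges to a harmonic function $p$ in $\Omega$ that vanishes at infinity. Choose a ball $B_s(x_0)\subset E_t$ that touches $\partial E_t$. Then $p(y)\ge(s/|y-x_0|)^{n-2}$. The touching point lies in $\overline\Omega$, because $u$ has no local minimum. Hence $\sup_\Omega p=1$, and $\nabla p\ne0$ a.e.

After passing to a further subsequence, there are therefore points $y\in\Omega$, with $p(y)$ arbitrarily close to $1$, at which
\[
v_k(y)\to p(y),\qquad\nabla v_k(y)\to\nabla p(y)\ne0,\qquad\Delta v_k(y)\to0.
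\]

Step 3. Fix such a point $y$. Let $\theta_k=\vartheta_k(y)$ and $\xi_k=y-\nabla\vartheta_k(y)/|\nabla\vartheta_k(y)|^2$. Both sequences converge; let $\xi=\lim\xi_k$. By \eqref{arr} and \eqref{comm},
\[
\int K_\sigma(y-z)\,\big|(\D_{z-\xi_k}W_k)(z,\theta_k)\big|\,dz\to0.
\]

Let $\Phi=I_{\sigma+2}\mu$. This function is positive and continuous, and $u=I_\sigma\Phi$. For $\theta\ge0$ we have $e^{(2-n)\theta}I_2g_k\le W_k^0\le I_2g_k$, and $I_2g_k\uparrow\Phi$. So along a subsequence $W_k(\cdot,\theta_k)$ converges in $L^1_{loc}$ to a superharmonic function $W_\infty$ with
\[
p(y)\,\Phi\le W_\infty\le\Phi.
\]
In particular, the nonnegative functions $\beta_k=-\Delta W_k(\cdot,\theta_k)$ are bounded in $L^1_{loc}$.

The quadratic polynomial $X\mapsto-\D_XW_k$ is nonnegative. Hence, at $\theta=\theta_k$,
\[
|\beta_kX-\nabla\partial_\theta W_k|^2\le\beta_k\,|\D_XW_k|.
\]
By the Cauchy--Schwarz inequality, $(z-\xi_k)\beta_k-\nabla\partial_\theta W_k\to0$ in $L^1_{loc}$. Thus $(z-\xi)\Delta W_\infty$ is curl free, which means that $\Delta W_\infty$ is invariant under rotations about $\xi$. Being dominated by the Newtonian potential $\Phi$, the function $W_\infty$ equals $I_2(-\Delta W_\infty)$. So it is radial and nonincreasing about $\xi$. Consequently
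\[
p(y)\,\Phi(x')\le\Phi(x)\qquad\text{whenever }|x-\xi|\le|x'-\xi|.
\]

Finally let $p(y)\to1$. Taking $x'=0$ shows that $u(0)=I_\sigma\Phi(0)\ge c\,p(y)\Phi(0)|\xi|^\sigma$, so the centers $\xi$ stay bounded. Hence $\Phi$ is radial about one of their limit points, and so is $u=I_\sigma\Phi$. Since $-\Delta u>0$, the function $u$ is strictly decreasing.
\end{proof}

\end{document}
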